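\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\til}{\widetilde}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cll}{cl}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
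\newtheorem{corollary}[definition]{Corollary}

\title{Semi-factoriality of arbitrary curves\\ and of semistable schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orecchia showed that a nodal curve over a strictly henselian discrete valuation ring is semi-factorial exactly when its labelled dual graph is circuit-coprime. We give a necessary and sufficient condition for every proper flat curve over a henselian discrete valuation ring, with no assumption on the singularities or on the residue field. We then show that a curve is semi-factorial over all strictly henselian extensions of index one if and only if it satisfies a rationality condition and the minors of an explicit integer matrix are coprime. We also extend the combinatorial criterion to semistable schemes of any dimension.

As an application, we determine when Raynaud's quotient of the Picard functor is a N\'eron lft-model.
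\end{abstract}

\tableofcontents

\section*{Introduction}

Let $R$ be a discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$, and put $S=\Spec R$. In the terminology of P\'epin \cite{Pe}, an $S$-scheme $\X$ is \emph{semi-factorial} when the group
$$Q(\X):=\coker\bigl(\Pic(\X)\ra\Pic(\X_K)\bigr)$$
vanishes. P\'epin, and later Overkamp \cite{Ov}, constructed semi-factorial models for large classes of $K$-schemes. We are concerned with deciding whether a \emph{given} model is semi-factorial.

Orecchia \cite{Or} treated nodal curves whose special fibre has split singularities (see also \cite[Part II]{Or2}, where $K$ is taken perfect). He labels each edge of the dual graph by the thickness of the corresponding node, and calls the graph \emph{circuit-coprime} if the labels along each circuit are coprime. He proves that this condition implies semi-factoriality, and that it is necessary if $R$ is strictly henselian.

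Our main result is a criterion for all proper flat curves $\X\ra S$. The fibres may be non-reduced, $K$ and $k$ may be imperfect, and $R$ need not be excellent. Over the completed strict henselization of $R$, we desingularize $\X_{red}$ and glue together the horizontal curves that lie over the same singular point of the generic fibre. This gives a curve $\Y\ra\X$, which for normal $\X$ is just a desingularization. We say that $\X$ is
\begin{itemize}
\item[a)] \emph{$H^1$-rational} if $H^1(\X,\O_\X)\ra H^1(\Y,\O_\Y)$ is surjective with torsion kernel; for normal $\X$ this means that the singularities are rational;
\item[b)] \emph{coprime} if an explicit integer matrix, made of intersection numbers, degrees and ramification indices, has trivial cokernel $\Theta$ (Definition \ref{deftheta}).
\end{itemize}
We call $\X$ \emph{stably semi-factorial} if it is semi-factorial over every strictly henselian extension of $R$ of ramification index one with separable residue extension.

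\begin{theorem}[Theorem \ref{main}]\label{A}
A curve $\X\ra S$ is stably semi-factorial if and only if it is $H^1$-rational and coprime.

Suppose that $R$ is strictly henselian, and either that $\operatorname{char}k=0$ or that $\X_{red}$ is regular at the generic points of $\X_k$ (for instance, $\X$ is normal or $\X_k$ is reduced). Then $\X$ is semi-factorial if and only if it is $H^1$-rational and coprime.
\end{theorem}

The second statement is false if both alternatives are dropped (Example \ref{frob}). The proof has three steps:
\begin{itemize}
\item we express $Q(\X)$ through local Picard groups, which allows us to complete the base;
\item we identify $\Theta$ with a quotient of $\Pic(\Y_K)$;
\item we show that $H^1$-rationality lets line bundles of multidegree zero descend from $\Y$ to $\X$, and that its failure gives an obstruction which is not finitely generated, possibly after extending $R$.
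\end{itemize}

The first step gives a criterion of its own, valid for any residue field. In section \ref{slocal} we define $\Psi(\X)$ as the sum of the Picard groups of the punctured completed local rings of $\X$, modulo the classes of vertical divisors.

\begin{theorem}[Theorem \ref{local}]\label{B}
For every curve $\X\ra S$ there is an injection $Q(\X)\ra\Psi(\X)$. It is an isomorphism if $R$ is henselian.
\end{theorem}

For nodal curves this removes the splitting hypothesis from Orecchia's theorem, weakens ``strictly henselian'' to ``henselian'', and computes $Q(\X)$ (Theorem \ref{nodal}). The henselian hypothesis cannot be omitted (Example \ref{nonhens}).

The combinatorial criterion also extends to any dimension. A proper $S$-scheme with local equations $x_0\cdots x_r=t^n$ has a labelled dual complex $(\Delta,l)$. We attach to it a group $H^1(\Delta,l)$, which for a graph vanishes exactly in the circuit-coprime case.

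\begin{theorem}[Theorem \ref{higher}]\label{C}
If $H^1(\Delta,l)=0$, then $\X$ is semi-factorial. The converse holds if $R$ is complete and $H_1(\Delta,\Z)$ is torsion-free.
\end{theorem}

The condition on $H_1$ is automatic for curves. Without it, semi-factoriality is not determined by $(\Delta,l)$ (Example \ref{godeaux}).

Finally, we extend results of Raynaud \cite{Ra} for regular curves and of Orecchia for nodal ones. Write $\cll(e)$ for the schematic closure of the generic unit section in $\Pic_{\X/S}$.

\begin{theorem}[Theorem \ref{neron}]
Let $\X\ra S$ be a curve with $H^0(\X_k,\O)=k$ and $\X(R^{sh})\neq\emptyset$. Then $\Pic_{\X/S}/\cll(e)$ is a N\'eron lft-model of $\Pic_{\X_K/K}$ if and only if $\X$ is $H^1$-rational and coprime.
\end{theorem}

Several ideas come from earlier work. The relation of rational singularities to class groups is due to Lipman \cite{Li1}, and their relation to the identity component of the N\'eron model is in \cite[9.7]{BLR}. For normal $\X$, Theorem \ref{B} is a form of the classical comparison of Weil and Cartier divisors. Models obtained by gluing were used by Overkamp \cite{Ov}, who also related the seminormalization of a geometrically reduced curve to the split unipotent part of its jacobian. The presentation of $\Theta$ is modelled on those of component groups in \cite{Ra} and in Jordan--Ribet--Scholl \cite{JRS}. The line bundles used for the converse in Theorem \ref{C} are those of rigid-analytic uniformization; compare \cite{HL}.

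\subsection*{Outline}
Section \ref{sprel} contains conventions and a local computation. We prove Theorem \ref{B} in section \ref{slocal} and apply it to nodal curves in section \ref{snodal}. The curve $\Y$ is constructed in section \ref{smodel} and compared with $\X$ in section \ref{sdescent}. Theorem \ref{A} is proved in section \ref{smain}. Section \ref{shigher} treats higher dimension, and section \ref{sneron} treats N\'eron models.

\section{Preliminaries}\label{sprel}

\subsection{Curves and their Picard groups}

\begin{definition}
A \emph{curve} over $S$ is a proper flat $S$-scheme $\X$ whose two fibres have pure dimension one. We write $X_v$, $v\in V$, for the reduced irreducible components of $\X_k$. The groups $\Pic^0(\X)$ and $\Pic^0(\X_k)$ consist of the line bundles of degree zero on every $X_v$.
\end{definition}

We use two groups of standard facts.
\begin{itemize}
\item[(P1)] Let $Z$ be proper of dimension at most one over a field $F$. Then $\Pic_{Z/F}$ is a smooth group scheme with Lie algebra $H^1(Z,\O_Z)$, and $\Pic(Z)\ra\Pic_{Z/F}(F)$ is injective. If $F$ is separably closed, this map is bijective, and the identity component corresponds to the line bundles of degree zero on all components \cite[8.1, 8.2/3, 8.4, 9.2/13]{BLR}.
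\item[(P2)] On a curve $\X$, coherent sheaves have no $H^2$, so $H^1(\X,\O)\otimes k=H^1(\X_k,\O)$. With $\X_n=\X\otimes R/t^n$ there are functorial exact sequences
$$H^1(\X_k,\O)\ra\Pic(\X_{n+1})\ra\Pic(\X_n)\ra0 .$$
If $R$ is complete, then $\Pic(\X)=\varprojlim\Pic(\X_n)$ by \cite[III, \S\S4--5]{EGA}, and the maps $\Pic(\X)\ra\Pic(\X_k)\ra\prod_v\Pic(X_v)$ are surjective.
\end{itemize}

\subsection{Stable semi-factoriality}

\begin{definition}
A local extension $R\subset R'$ of discrete valuation rings has \emph{index one} if $t$ is a uniformizer of $R'$ and the residue extension is separable, not necessarily algebraic. An $S$-scheme $\X$ is \emph{stably semi-factorial} if $Q(\X_{R'})=0$ for every strictly henselian $R'$ of index one over $R$.
\end{definition}

\subsection{A local computation}

We use the conventions $t^\infty=0$ and $\infty\Z=0$. Let $B_0$ be a regular local ring in which $t,x_0,\dots,x_r$ are part of a regular system of parameters. For $n\in\Z_{\ge1}\cup\{\infty\}$ put
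$$A=B_0/(x_0\cdots x_r-t^n).$$
The ring $A/tA$ is reduced, with minimal primes $(t,x_i)$. The localization of $A$ at $(t,x_i)$ is a discrete valuation ring with uniformizer $t$; let $\ord_i$ be its valuation. The following lemma is well known in toric geometry.

\begin{lemma}\label{toric}
We have $\Pic(A[1/t])=0$. The map $(\ord_i)\colon A[1/t]^\times\ra\Z^{r+1}$ has kernel $A^\times$ and image
$$\Lambda_n=\{(a_i): a_i-a_j\in n\Z\text{ for all }i,j\}.$$
\end{lemma}

\begin{proof}
Since $A/tA$ is reduced, an element of $A[1/t]$ with all $\ord_i\ge0$ lies in $A$. This gives the kernel.

Suppose that $n$ is finite. The ring
$$B=B_0[y_0,\dots,y_r]/(y_0^n-x_0,\dots,y_r^n-x_r,\ y_0\cdots y_r-t)$$
is regular and local. It is graded by $\Z^{r+1}/\Lambda_n$, with $\deg y_i$ the $i$-th basis vector, and its part of degree zero is $A$. As $B$ is factorial, a unit of $B[1/t]$ has the form $b\prod y_i^{a_i}$ with $b\in B^\times$. A homogeneous unit of $B$ has degree zero. So if such an element lies in $A[1/t]$, its vector of orders $(a_i)$ lies in $\Lambda_n$. The elements $t,x_0,\dots,x_r$ show that all of $\Lambda_n$ occurs.

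An invertible $A[1/t]$-module is isomorphic to $I[1/t]$ for an ideal $I\subset A$. The reflexive hull of $IB$ is homogeneous and principal. By Nakayama's lemma it has a homogeneous generator $g$, and $IB[1/t]=gB[1/t]$. Multiplying $g$ by a monomial in the $y_i$, we may assume that it has degree zero. Then $I[1/t]=gA[1/t]$.

For $n=\infty$ we use induction on $r$. If $r=0$, then $A$ is regular and $t$ is prime, so the claims hold. Otherwise $A=A_1\times_{A_3}A_2$, where
$$A_1=B_0/(x_0\cdots x_{r-1}),\qquad A_2=B_0/(x_r),\qquad A_3=A_2/(x_0\cdots x_{r-1}).$$
By induction, $A_j[1/t]$ has trivial Picard group and unit group $t^\Z A_j^\times$. Since $A_2^\times\ra A_3^\times$ is surjective, both claims follow from the Mayer--Vietoris sequence for units and Picard groups.
\end{proof}

\section{Extending line bundles across closed points}\label{slocal}

Let $\X\ra S$ be a curve. For $v\in V$, let $\O_v$ be the local ring of $\X$ at the generic point $\xi_v$ of $X_v$, and put
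$$D_v=\O_v[1/t]^\times/\O_v^\times .$$
This group is $\Z$ if $\O_v$ is regular. For a closed point $x\in\X$, let $P_x$ be the Picard group of the punctured spectrum of $\widehat\O_{\X,x}$. It vanishes if $x$ is regular.

Put $\Pic'(\X)=\varinjlim_F\Pic(\X\setminus F)$, where $F$ runs over the finite sets of closed points of $\X$. Pullback defines a map $\lambda\colon\Pic'(\X)\ra\bigoplus_xP_x$. An element $f\in D_v$ defines a Cartier divisor outside a finite set, with equation $f$ near $\xi_v$ and $1$ away from $X_v$. This gives a map $\bigoplus_vD_v\ra\Pic'(\X)$.

\begin{definition}
We let $\Psi(\X)$ be the cokernel of the composition $\bigoplus_vD_v\ra\bigoplus_xP_x$.
\end{definition}

\begin{lemma}\label{vertical}
The sequence $\bigoplus_vD_v\ra\Pic'(\X)\ra\Pic(\X_K)\ra0$ is exact.
\end{lemma}

\begin{proof}
A line bundle $L$ on $\X_K$ is trivial over the artinian ring $\O_v[1/t]$. Hence it is trivial on $(U_v)_K$ for some open neighbourhood $U_v$ of $\xi_v$, which we choose disjoint from the other components of $\X_k$. Gluing $L$ to the trivial bundles on the $U_v$ extends it outside a finite set.

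If $\L\in\Pic'(\X)$ has a trivialization $s$ on $\X_K$, write $s$ as $f_v$ times a generator of $\L$ at $\xi_v$. Then $\L$ is the image of $(f_v)$.
\end{proof}

\begin{proposition}\label{globalize}
The sequence $\Pic(\X)\ra\Pic'(\X)\xrightarrow{\lambda}\bigoplus_xP_x$ is exact. If $R$ is henselian, $\lambda$ is surjective.
\end{proposition}

\begin{proof}
A line bundle on $\X\setminus F$ with trivial classes in the $P_x$ can be glued to the trivial bundles on the schemes $\Spec\widehat\O_{\X,x}$, $x\in F$, by formal gluing \cite[Proposition 4.2]{FR}. This proves exactness.

Let $R$ be henselian and $c\in P_x$. Let $B$ be the henselization of $\O_{\X,x}$, and $U$ its punctured spectrum. By Elkik's theorem \cite[Th\'eor\`eme 3]{El}, a finite $\widehat B$-module which is locally free away from the closed point comes from a finite $B$-module. So $c$ comes from a line bundle $M$ on $U$.

The associated points of $U$ and the points of $U\cap V(t)$ form a finite set. By prime avoidance it lies in an affine open $D(g)\subset U$. There is a section of $M$ over $D(g)$ that vanishes at none of these points. After multiplication by a power of $g$, it extends to $U$. Its zero scheme is an effective Cartier divisor $Z\subset U$, disjoint from $V(t)$, with $\O(Z)\cong M$. We may assume $Z\ne\emptyset$.

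Let $I\subset B$ be the ideal of the schematic closure of $Z$. Then $B/(I,t)$ is artinian. The ideal $I$ is defined on an \'etale neighbourhood of $x$, so $B/I$ is the henselization of the local ring of a finite type $S$-scheme at a point where that scheme is quasi-finite. As $R$ is henselian, $B/I$ is finite over $R$ \cite[IV, 18.5.11]{EGA}.

The map $\O_{\X,x}\ra B/I$ is surjective modulo $t$, hence surjective by Nakayama's lemma over $R$. Let $J$ be its kernel. Since $\O_{\X,x}/J$ is already henselian, $JB=I$. The morphism $\Spec B/I\ra\X$ is a finite monomorphism, so a closed immersion, and its image consists of generizations of $x$. Its ideal sheaf is invertible on $\X\setminus\{x\}$, by faithful flatness of $\O_{\X,x}\ra B$. The inverse of this line bundle has class $c$ at $x$ and class zero elsewhere.
\end{proof}

\begin{theorem}\label{local}
For every curve $\X\ra S$, the map $\lambda$ induces an injection $Q(\X)\ra\Psi(\X)$. It is an isomorphism if $R$ is henselian.
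\end{theorem}

\begin{proof}
By Lemma \ref{vertical}, $Q(\X)$ is the quotient of $\Pic'(\X)$ by the images of $\Pic(\X)$ and of $\bigoplus_vD_v$. Now apply Proposition \ref{globalize}.
\end{proof}

\begin{corollary}\label{complete}
If $R$ is henselian, then $Q(\X)\cong Q(\X_{\widehat R})$.
\end{corollary}

\begin{proof}
The two curves have the same groups $P_x$. The map $\O_v\ra\O_v'$ between their local rings at $\xi_v$ is faithfully flat, and bijective modulo every power of $t$. So $D_v\ra D'_v$ is injective. The group $D'_v$ is generated by elements $f'\in\O'_v$ dividing some $t^m$. An element of $\O_v$ congruent to $f'$ modulo $t^{m+1}$ differs from $f'$ by a unit factor. Hence $D_v=D'_v$ and $\Psi(\X)=\Psi(\X_{\widehat R})$.
\end{proof}

\section{Nodal curves with arbitrary nodes}\label{snodal}

Let $\X\ra S$ be a curve with nodal geometric fibres, and $x$ a singular point of $\X_k$. Let $R_x$ be the finite \'etale local $\widehat R$-algebra with residue field $k(x)$. By \cite[2.23]{dJ},
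$$\widehat\O_{\X,x}\cong A:=R_x[[u,u']]/(N(u,u')-c),\qquad c\in tR_x,$$
with $N$ a non-degenerate quadratic form. After scaling, $N$ is the norm form of a quadratic \'etale $R_x$-algebra $R'_x$. The \emph{thickness} of $x$ is the valuation $n\le\infty$ of $c$. We call $x$ \emph{two-branched} if $R'_x=R_x\times R_x$, and \emph{unibranch} otherwise.

\begin{lemma}\label{node}
If $x$ is two-branched, then $P_x\cong\Z/n\Z$, and the two branches have classes $1$ and $-1$. If $x$ is unibranch, the branch has class zero; the group $P_x$ is $\Z/2\Z$ if $c$ is a non-zero norm from $R'_x$, and is zero otherwise.
\end{lemma}

\begin{proof}
There is an exact sequence
$$A[1/t]^\times\ra\Z^{\{\text{branches}\}}\ra P_x\ra\Pic(A[1/t])\ra0,$$
so the first case follows from Lemma \ref{toric}.

In the second case the branch is the divisor of $t$, and $P_x=\Pic(A[1/t])$. Put
$$A'=A\otimes_{R_x}R'_x=R'_x[[z,z']]/(zz'-c).$$
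The Galois group $\Pi=\Z/2\Z$ exchanges $z$ and $z'$. By Lemma \ref{toric} and Galois descent, $P_x=H^1(\Pi,A'[1/t]^\times)$. Also $H^1(\Pi,A'^\times)=0$, as $A$ is local. Hence $P_x$ is the kernel of the connecting map
$$H^1(\Pi,\Lambda_n)\ra H^2(\Pi,A'^\times)=A^\times/\operatorname{Norm}(A'^\times).$$
The group on the left vanishes unless $n$ is finite and even. In that case it has order two, and is generated by $(n/2,-n/2)$. This is the vector of orders of $z/t^{n/2}$, whose norm is $c/t^n$. By Hensel's lemma, this unit is a norm from $A'$ if and only if its residue class is a norm, that is, if and only if it is a norm from $R'_x$. Since non-zero norms from $R'_x$ have even valuation, the lemma follows.
\end{proof}

\begin{definition}
The graph $\Gamma$ has vertex set $V$ and one edge for each two-branched node. The label $l(e)$ of an edge is the thickness of the node. After orienting the edges, we let $H^1(\Gamma,l)$ be the cokernel of the coboundary map
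$$\Z^V\ra\bigoplus_e\Z/l(e)\Z .$$
We call $(\Gamma,l)$ \emph{circuit-coprime} if no prime divides all the labels of a circuit; here every prime divides $\infty$. We let $m(\X)$ be the number of unibranch nodes at which $c$ is a non-zero norm.
\end{definition}

\begin{theorem}\label{nodal}
For a nodal curve $\X\ra S$ there is an injection
$$Q(\X)\ra H^1(\Gamma,l)\oplus(\Z/2\Z)^{m(\X)},$$
which is bijective if $R$ is henselian. In particular, $\X$ is semi-factorial if $(\Gamma,l)$ is circuit-coprime and $m(\X)=0$, and the converse holds if $R$ is henselian.
\end{theorem}

\begin{proof}
By Lemma \ref{node} the right-hand side is $\Psi(\X)$, so Theorem \ref{local} applies. For a prime $p$, let $\Gamma_p$ be the subgraph with all the vertices and with the edges whose label is divisible by $p$. Then $H^1(\Gamma,l)\otimes\F_p=H^1(\Gamma_p,\F_p)$. So the finitely generated group $H^1(\Gamma,l)$ vanishes if and only if no $\Gamma_p$ contains a circuit.
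\end{proof}

\begin{remark}
In \cite{Or} the edges labelled $\infty$ are contracted first. This gives the same condition unless some circuit has only infinite labels. Such a circuit must count as an obstruction: a constant family of split nodal cubics has $Q=K^\times/R^\times$.
\end{remark}

\begin{example}\label{nonhens}
The converse fails over general traits. Let $R=\mathbb C(a)[t]_{(t)}$ and $n\ge2$, and let $\X$ be the plane cubic $y^2+xy=x^3+at^n$. Its graph is a loop with label $n$.

Put $s=at^n$. Then $K=\mathbb C(s)(t)$, and $\X_K$ comes from the elliptic curve $E\colon y^2+xy=x^3+s$ over $\mathbb C(s)$. This is a rational elliptic surface with a fibre of type $II^*$ at $s=\infty$, so $E(\mathbb C(s))=0$. As $E$ contains no rational curve, $E(K)=0$. Hence $\Pic(\X_K)$ is generated by the origin, whose closure lies in the smooth locus, and $\X$ is semi-factorial.
\end{example}

\section{Desingularizing and pinching curves}\label{smodel}

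In this section and the next, $R$ is complete, $k$ is separably closed, and $\X\ra S$ is any curve.

\subsection{The auxiliary curve}

\begin{construction}\label{model}
Let $\Sigma$ be the finite set of non-regular points of $(\X_K)_{red}$, with its reduced structure. Choose a desingularization $\til\Y\ra\X_{red}$ \cite{Li2}; it is projective over $S$ \cite[8.3.16]{Liu}. Let $\til\Sigma\subset\til\Y_K$ be the reduced preimage of $\Sigma$. After blowing up closed points, we may assume that the closure $\til C$ of $\til\Sigma$ is regular.

For a point $\sigma$ of $\Sigma$ or $\til\Sigma$, let $R_\sigma$ be the integral closure of $R$ in its residue field. It is a discrete valuation ring, finite over $R$. Then $\til C=\coprod_{\tau\in\til\Sigma}\Spec R_\tau$ is finite and surjective over $C=\coprod_{\sigma\in\Sigma}\Spec R_\sigma$. We form the push-out
$$\Y=\til\Y\amalg_{\til C}C .$$
By \cite[Th\'eor\`eme 5.4]{Fe} it is a scheme, and $\til\Y\ra\Y$ is finite, surjective, and an isomorphism away from $C$. It is of finite type by the Artin--Tate lemma, and hence is a curve over $S$. By properness $\Sigma\ra\X_{red}$ extends to $C$, so we get a morphism $\pi\colon\Y\ra\X$.
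\end{construction}

A line bundle on $\Y$ amounts to line bundles on $\til\Y$ and on $C$, together with an isomorphism over $\til C$ \cite[Th\'eor\`eme 2.2]{Fe}. The same holds on generic fibres. The map $\Y_K\ra(\X_K)_{red}$ is finite and bijective, is an isomorphism outside $\Sigma$, and has trivial residue extensions.

Let $Y_w$, $w\in W$, be the reduced components of $\til\Y_k$. We need the following integers, degrees being taken over $k$:
\begin{itemize}
\item $e_v$ and $e_w$ are the least positive degrees of line bundles on $X_v$ and on $Y_w$; they equal $1$ if $k$ is algebraically closed;
\item $d_{vw}$ is the degree of $Y_w\ra X_v$ if $Y_w$ maps onto $X_v$, and is $0$ otherwise;
\item $i_{w\tau}$ is the valuation in $R_\tau$ of a local equation of $Y_w$;
\item $r_\tau$ is the ramification index of $R_\tau$ over $R_\sigma$, where $\tau\mapsto\sigma$.
\end{itemize}

\begin{definition}\label{deftheta}
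The abelian group $\Theta$ has generators $[w]$, $w\in W$, and $[\tau]$, $\tau\in\til\Sigma$, and relations
\begin{align}
\sum_{w'}\frac{Y_w\cdot Y_{w'}}{e_{w'}}[w']+\sum_\tau i_{w\tau}[\tau]&=0 &&(w\in W),\label{r1}\\
\sum_{\tau\mapsto\sigma}r_\tau[\tau]&=0 &&(\sigma\in\Sigma),\label{r2}\\
\sum_w\frac{e_vd_{vw}}{e_w}[w]&=0 &&(v\in V).\label{r3}
\end{align}
We call $\X$ \emph{coprime} if $\Theta=0$, that is, if the minors of order $|W|+|\til\Sigma|$ of the relation matrix have greatest common divisor $1$. We call $\X$ \emph{$H^1$-rational} if
$$\rho=\pi^*\colon H^1(\X,\O_\X)\ra H^1(\Y,\O_\Y)$$
is surjective and its kernel is a torsion $R$-module.
\end{definition}

Both conditions refer to a fixed choice of $\Y$. Theorem \ref{main} will show that their conjunction does not depend on it.

\subsection{Line bundles on the auxiliary curve}

\begin{lemma}\label{theta}\leavevmode
\begin{itemize}
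\item[i)] $\Theta$ is the quotient of $\Pic(\Y_K)$ by the images of $\Pic^0(\Y)$ and $\Pic(\X)$.
\item[ii)] The kernel of $\Pic(\Y)\ra\Pic(\Y_K)$ is finitely generated.
\end{itemize}
\end{lemma}

\begin{proof}
i) Consider pairs $(\L,s)$, where $\L$ is a line bundle on $\til\Y$ and $s$ is a trivialization of $\L$ on $\til\Sigma$. A pair defines a line bundle on $\Y_K$. Every line bundle arises in this way, because $\til\Y$ is regular. Two pairs define the same class exactly when they are related by isomorphisms, twists of $\L$ by the $Y_w$, and multiplication of $s$ by $\O(\Sigma)^\times$. Put
$$\theta(\L,s)=\sum_w\frac{\deg\L_{|Y_w}}{e_w}[w]+\sum_\tau\ord_\tau(s)[\tau]\ \in\ \Z^W\oplus\Z^{\til\Sigma},$$
where $\ord_\tau(s)$ is measured against a generator of $\L$ over $R_\tau$.

By (P2), $\theta$ is surjective. The twists and multiplications change $\theta$ by arbitrary integer combinations of the left-hand sides of \eqref{r1} and \eqref{r2}. The pairs with $\theta=0$ are exactly those that come from $\Pic^0(\Y)$. So the generators, subject to \eqref{r1} and \eqref{r2}, present the cokernel of $\Pic^0(\Y)\ra\Pic(\Y_K)$.

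A line bundle on $\X$, trivialized on $C$, gives a pair with all $\ord_\tau(s)=0$. By (P2) its degrees on the $X_v$ range over all of $\prod e_v\Z$. This gives \eqref{r3}.

ii) The kernel is a quotient of the group of Cartier divisors on $\Y$ supported on $\Y_k$. We claim that this group embeds in $\Z^W$. Indeed, suppose that a local equation becomes a unit on $\til\Y$. Its value at a point $\sigma\in\Sigma$ is then a unit in $R_\tau$ for $\tau\mapsto\sigma$, hence a unit in $R_\sigma$. So the equation is a unit on $\Y$.
\end{proof}

\begin{lemma}\label{basechange}
Let $R'$ be a complete extension of index one, with separably closed residue field $k'$. Then $\Y_{R'}$ is a possible outcome of Construction \ref{model} for $\X_{R'}$. For this choice the group $\Theta$ is unchanged, and $\X_{R'}$ is $H^1$-rational if and only if $\X$ is.
\end{lemma}

\begin{proof}
As $R$ is excellent, $R\ra R'$ is a regular homomorphism \cite[3.6/2]{BLR}. So the base change preserves reducedness and regular loci. Being flat, it commutes with the push-out and with $\rho$.

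Since $k$ is separably closed and $k'/k$ is separable, integral $k$-schemes remain integral over $k'$. This applies to the $X_v$, to the $Y_w$, and to the residue fields of the $R_\sigma$ and $R_\tau$. In particular these rings remain discrete valuation rings, with the same uniformizers. The numbers $e_v$ and $e_w$ do not change, because by (P1) every connected component of the relevant Picard scheme has a $k$-point. Hence the relation matrix is the same.
\end{proof}

\section{Descent of line bundles from the auxiliary curve}\label{sdescent}

\begin{proposition}\label{generic}
The map $\Pic(\X_K)\ra\Pic(\Y_K)$ is surjective. If $\rho\otimes K$ is injective, this map is bijective. If $\rho\otimes K$ is not injective, then $\X$ is not semi-factorial.
\end{proposition}

\begin{proof}
We first factor $\Y_K\ra\X_K$ into finitely many steps $Z'\ra Z''$ with the following property. There is a finite-dimensional $K$-vector space $E$ and an exact sequence
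\begin{equation}\label{step}
E\otimes_KB\ra\Pic(Z''_B)\ra\Pic(Z'_B)\ra0,
\end{equation}
functorial in the $K$-algebra $B$.

Between $Z=(\X_K)_{red}$ and $\X_K$ we use thickenings by ideals $\mathcal I$ of square zero, with $E=H^1(\mathcal I)$. Between $\Y_K$ and $Z$, let $\mathfrak r\subset\O_{\Y_K}$ be the ideal of $\Sigma$, and let $Z_i$ have structure sheaf $\O_Z+\mathfrak r^i$. Then $Z_1=\Y_K$, and $Z_i=Z$ for large $i$. The curve $Z_{i+1}$ is obtained by pinching $Z_i$ along
$$A''=\O_{Z_{i+1}}/\mathfrak r^{i+1}\ \subset\ A'=\O_{Z_i}/\mathfrak r^{i+1}=A''+E,\qquad E=\mathfrak r^i/\mathfrak r^{i+1}.$$
Both rings are nilpotent extensions of $A'/E$. Hence $A'_B$ and $A''_B$ have the same Picard group, and $(A'_B)^\times=(A''_B)^\times(1+E\otimes B)$. As $E^2=0$, the Mayer--Vietoris sequence gives \eqref{step}.

Taking $B=K$ proves surjectivity. Sheafifying \eqref{step}, we find that $\Pic_{Z'/K}$ is the cokernel of a homomorphism from a vector group to $\Pic_{Z''/K}$. If all these homomorphisms vanish, then $\Pic_{\X_K/K}\cong\Pic_{\Y_K/K}$. By (P1), both $\rho\otimes K$ and $\Pic(\X_K)\ra\Pic(\Y_K)$ are then injective.

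Otherwise the dimension drops, so $\rho\otimes K$ is not injective. Consider the step nearest to $\X_K$ with a non-zero homomorphism, and restrict to a suitable line in $E$. We obtain a non-zero, hence finite, homomorphism
$$u\colon\mathbb G_a\ra\Pic_{\X_K/K}\qquad\text{with}\quad u(K)\subset\Pic(\X_K).$$
Let $M$ be the group of those $a\in K$ for which $u(a)$ extends to an element of $\Pic^0(\X)$. We claim that $M$ is bounded.

The stack of line bundles on $\X/S$ is algebraic and locally of finite type \cite[Tag 0D04]{St}. The part of its special fibre lying over $\Pic^0_{\X_k/k}$ is quasi-compact. So it lies in the image of a smooth chart $T$, affine and of finite type over $S$. As $R$ is strictly henselian, every element of $\Pic^0(\X)$ lifts to $T(R)$. The scheme $T_K\times_{\Pic_{\X_K/K}}\mathbb G_a$ is finite over $T_K$. So if $z$ is the coordinate of $\mathbb G_a$, some $t^Nz$ is integral over $\O(T)$ on this scheme. Therefore $M\subset t^{-N}R$.

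It follows that $K/M$ is not a finitely generated group. If $\X$ were semi-factorial, $K/M$ would embed in a quotient of the finitely generated group $\Pic(\X)/\Pic^0(\X)$.
\end{proof}

\begin{proposition}\label{descent}
If $\rho$ is surjective, so is $\pi^*\colon\Pic^0(\X)\ra\Pic^0(\Y)$.
\end{proposition}

\begin{proof}
Let $\mathcal M\in\Pic^0(\Y)$. The homomorphism $\Pic^0_{\X_k/k}\ra\Pic^0_{\Y_k/k}$ has surjective differential $\rho\otimes k$. It is therefore smooth and surjective, hence surjective on $k$-points. So there is $\L_1\in\Pic^0(\X_1)$ with $\pi^*\L_1\cong\mathcal M_{|\Y_1}$.

Suppose that $\L_n\in\Pic(\X_n)$ pulls back to $\mathcal M_{|\Y_n}$, and lift it to $\X_{n+1}$. By (P2), the pullback of the lift differs from $\mathcal M_{|\Y_{n+1}}$ by the image of a class in $H^1(\Y_k,\O)$. This class comes from $H^1(\X_k,\O)$, so we can correct the lift. In the limit we get $\L\in\Pic^0(\X)$ with $\pi^*\L\cong\mathcal M$.
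\end{proof}

\section{Semi-factoriality of arbitrary curves}\label{smain}

Now $R$ is any discrete valuation ring, and $R_0$ is the completion of its strict henselization $R^{sh}$. For a curve $\X\ra S$, the terms of Definition \ref{deftheta} refer to $\X_{R_0}$ and to any one choice of $\Y$.

\begin{theorem}\label{main}
Let $\X\ra S$ be a curve.
\begin{itemize}
\item[i)] If $\X$ is $H^1$-rational, then $Q(\X_{R'})\cong\Theta$ for every strictly henselian $R'$ of index one over $R$.
\item[ii)] $\X$ is stably semi-factorial if and only if it is $H^1$-rational and coprime.
\item[iii)] Suppose that $\operatorname{char}k=0$, or that $\X_{red}$ is regular at the generic points of $\X_k$. Then $\X_{R^{sh}}$ is semi-factorial if and only if $\X$ is $H^1$-rational and coprime.
\end{itemize}
\end{theorem}

\begin{proof}
If $R'$ is strictly henselian of index one over $R$, then $\widehat{R'}$ is an extension of index one of $R_0$. The hypotheses of iii) are preserved by base change to $R_0$. By Corollary \ref{complete}, we may therefore assume that $R=R_0$, and consider only complete $R'$.

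For i), Lemma \ref{basechange} reduces us to $R'=R$. By Proposition \ref{generic}, $\Pic(\X_K)=\Pic(\Y_K)$. By Proposition \ref{descent}, the image of $\Pic(\X)$ in this group contains that of $\Pic^0(\Y)$. So $Q(\X)=\Theta$ by Lemma \ref{theta}. This also proves the ``if'' parts of ii) and iii).

For the converses, assume that $\X$ is semi-factorial. By Proposition \ref{generic}, $\ker\rho$ is torsion and $\Pic(\X)\ra\Pic(\Y_K)$ is surjective. Hence $\Theta=0$ by Lemma \ref{theta}. By Nakayama's lemma, it remains to show that $\rho\otimes k$ is surjective. This map is the differential of
$$g\colon G=\Pic^0_{\X_k/k}\ra H=\Pic^0_{\Y_k/k}.$$

By Lemma \ref{theta} ii), the cokernel of $\Pic(\X)\ra\Pic(\Y)$ is finitely generated. By (P2), so is the cokernel of $\Pic(\X_k)\ra\Pic(\Y_k)$. Since $\Pic(\X_k)/G(k)$ is finitely generated, so is $H(k)/g(G(k))$. This last group is divisible by any prime $\ell\neq\operatorname{char}k$, because multiplication by $\ell$ on $H$ is \'etale and surjective. Therefore
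\begin{equation}\label{finite}
H(k)/g(G(k))\ \text{ is finite.}
\end{equation}
As $H(k)$ is dense in the irreducible group $H$, it follows that $g$ is surjective, hence faithfully flat. We now distinguish three cases.

\emph{The field $k$ has characteristic zero.} Then $\ker g$ is smooth, so $g$ is smooth and its differential is surjective.

\emph{The scheme $\X_{red}$ is regular at the points $\xi_v$.} Then $\Y\ra\X_{red}$ is an isomorphism over a neighbourhood of each $\xi_v$. So the support of the cokernel of $\O_\X\ra\pi_*\O_\Y$ is finite over $S$. The kernel has no $H^2$, and hence $H^1(\X,\O_\X)\ra H^1(\X,\pi_*\O_\Y)$ is surjective. By the Leray spectral sequence, it suffices to show that $R^1\pi_*\O_\Y=0$.

Let $x\in\X$ be a closed point, with fibre $\Y_x\subset\Y_k$. The composition $G\ra H\ra\Pic_{\Y_x/k}$ factors through $\Pic_{k(x)/k}=0$. Since $g$ is faithfully flat, $H\ra\Pic_{\Y_x/k}$ is zero. Its differential is the surjection $H^1(\Y_k,\O)\ra H^1(\Y_x,\O)$, so $H^1(\Y_x,\O)=0$. The fibres of $\pi$ have dimension at most one, so this group is $R^1\pi_*\O_\Y\otimes k(x)$. This finishes the proof of iii).

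\emph{The curve $\X$ is stably semi-factorial.} Let $R'$ be the completed strict henselization of $R[T_1,T_2,\dots]_{(t)}$. Its residue field $k'$ is a separable closure of $k(T_1,T_2,\dots)$, so the $dT_m$ form a basis of $\Omega_{k'/k}$. By Lemma \ref{basechange} we can apply \eqref{finite} over $R'$. Thus $H(k')/g(G(k'))$ is finite.

We may assume that $h=\dim H>0$. Choose an \'etale map from a dense open of $H$ to $\mathbb A^h_k$. Divide the variables into disjoint blocks of size $h$, and lift the corresponding points of $\mathbb A^h(k')$ to $\eta_1,\eta_2,\ldots\in H(k')$. For some $i\neq j$ we have $\eta_i-\eta_j=g(a)$ with $a\in G(k')$.

Let $\omega$ be an invariant $1$-form on $H$ with $g^*\omega=0$. Then
$$\eta_i^*\omega-\eta_j^*\omega=a^*g^*\omega=0\quad\text{in }\Omega_{k'/k}.$$
The two terms involve disjoint sets of basis vectors, so $\eta_i^*\omega=0$. But $\eta_i$ lies over the generic point of $H$, and sends the differentials of the \'etale coordinates to distinct basis vectors. Hence $\omega=0$. So $g^*$ is injective on invariant forms, which means that the differential of $g$ is surjective.
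\end{proof}

\begin{corollary}
Let $R$ be complete with algebraically closed residue field, $\X\ra S$ a normal curve, and $\Y\ra\X$ a desingularization. Then $\X$ is semi-factorial if and only if its singularities are rational and the maximal minors of the matrix
$$(Y_w\cdot Y_{w'})_{w\text{ exceptional},\ w'\in W}$$
have greatest common divisor $1$.
\end{corollary}

\begin{proof}
Here $\Sigma=\emptyset$ and $\pi_*\O_\Y=\O_\X$. So $\rho$ is injective, with cokernel $H^0(\X,R^1\pi_*\O_\Y)$. The relations \eqref{r3} remove the non-exceptional generators of $\Theta$.
\end{proof}

As in \cite{Or}, a splitting hypothesis makes the criterion sufficient over any trait.

\begin{corollary}
Let $\X\ra S$ be $H^1$-rational and coprime. If $\X_k$ is reduced and its components are geometrically irreducible, then $\X$ is semi-factorial.
\end{corollary}

\begin{proof}
Let $L\in\Pic(\X_K)$, and extend it to $\L$ on an open $j\colon\X\setminus F\ra\X$, with $F$ finite. Over $R^{sh}$, $L$ extends to a line bundle $\mathcal M$. The group $\bigoplus D_v=\Z^V$ is the same over $R$ and over $R^{sh}$. By Lemma \ref{vertical}, after twisting $\L$ and enlarging $F$, the pullback of $\L$ is the restriction of $\mathcal M$. The closed points of $\X_{R^{sh}}$ have depth two, so $j_*\L$ pulls back to $\mathcal M$. Hence $j_*\L$ is invertible.
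\end{proof}

\begin{example}\label{frob}
Part iii) of Theorem \ref{main} needs its hypothesis. Let $k$ be algebraically closed of characteristic $p$, let $R=k[[t]]$, and let $E/k$ be a supersingular elliptic curve. Let $\Y$ be the blow-up of $E\times S$ at a closed point. Its special fibre is $E\cup\mathbb P^1$. Pinch $\Y$ along the Frobenius morphism $E\ra E^{(p)}$ to get a curve $\X$, with desingularization $\Y$.

Every line bundle on $E$ of degree divisible by $p$ comes from $E^{(p)}$. A line bundle on $\X_K$ extends to $\Y$, and after a twist by a multiple of $\mathbb P^1$ it has degree zero on $E$. It then descends to $\X$. So $\X$ is semi-factorial.

On the other hand, $H^1(\X,\O)\ra H^1(E,\O)$ factors through the Frobenius map $H^1(E^{(p)},\O)\ra H^1(E,\O)$, which is zero. As $H^1(\Y,\O)\ra H^1(E,\O)$ is surjective, $\rho$ is not. Thus $\X$ is not $H^1$-rational, and not stably semi-factorial.
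\end{example}

\section{Semi-factoriality in higher dimension}\label{shigher}

\subsection{Labelled complexes}

\begin{definition}
We call a proper $S$-scheme $\X$ \emph{semistable} if every point of $\X_k$ has an open neighbourhood which is smooth over
$$\Spec R[x_0,\dots,x_r]/(x_0\cdots x_r-t^n),$$
for some $r\ge0$ and $n\in\Z_{\ge1}\cup\{\infty\}$ depending on the point.
\end{definition}

The local rings of $\X$ at points of $\X_k$, and their completions, are as in Lemma \ref{toric}. The components $X_v$, $v\in V$, of $\X_k$ are smooth and meet transversally. A \emph{stratum} is a connected component of an intersection of some of them. The \emph{dual complex} $\Delta$ has one $j$-simplex for each connected component of an intersection of $j+1$ distinct components.

At a point lying on at least two components, $n$ is intrinsic by Lemma \ref{toric}, and it is locally constant on the set of such points. So each simplex of positive dimension has a label $l\in\Z_{\ge1}\cup\{\infty\}$, shared by all its edges.

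\begin{definition}
Let $Z^1(\Delta,l)$ be the group of alternating functions $\alpha$ on oriented edges, with $\alpha(e)\in\Z/l(e)\Z$, whose sum around each $2$-simplex is zero. Let $H^1(\Delta,l)$ be its quotient by the coboundaries $d\phi$, $\phi\in\Z^V$.
\end{definition}

For a prime $p$, let $\Delta_p\subset\Delta$ consist of the vertices and of the simplices with label divisible by $p$.

\begin{lemma}\label{complex}\leavevmode
\begin{itemize}
\item[i)] If $H_1(\Delta,\Z)$ is torsion-free, then $Z^1(\Delta,\Z)\ra Z^1(\Delta,l)$ is surjective.
\item[ii)] If all labels are finite, then $H^1(\Delta,l)=0$ if and only if $H^1(\Delta_p,\F_p)=0$ for all primes $p$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The group $Z^1(\Delta,l)$ is a direct sum over the labels. So we may assume that $\alpha$ is supported on the edges with one label $n$, and that $n$ is finite. Lift it to an integral cochain $\alpha'$ supported on these edges, and write $d\alpha'=n\beta$. By hypothesis $H^2(\Delta,\Z)$ is torsion-free, so $\beta=d\gamma$. We may set $\gamma$ equal to zero on the edges with other labels. Then $\alpha'-n\gamma$ is an integral cocycle lifting $\alpha$.

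ii) The group $Z=Z^1(\Delta,l)$ is finite, and its subgroup killed by $p$ is isomorphic to $Z^1(\Delta_p,\F_p)$. So the reduction map $\epsilon_p\colon Z/pZ\ra Z^1(\Delta_p,\F_p)$ goes between spaces of equal dimension.

If $H^1(\Delta_p,\F_p)=0$, then $\epsilon_p$ is surjective, hence bijective, and $H^1(\Delta,l)\otimes\F_p=0$. Conversely, suppose that $Z=d\Z^V$. If $\epsilon_p(d\phi)=0$, then $\phi=p\psi+\phi_0$, with $\phi_0$ constant on the connected components of $\Delta_p$. The order of $d\phi_0$ is prime to $p$, so $d\phi\in pZ$. Thus $\epsilon_p$ is injective, hence surjective, and $H^1(\Delta_p,\F_p)=0$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{higher}
Let $\X\ra S$ be semistable, with labelled complex $(\Delta,l)$.
\begin{itemize}
\item[i)] There is a natural injection $Q(\X)\ra H^1(\Delta,l)$.
\item[ii)] If $R$ is complete, its image contains that of $H^1(\Delta,\Z)$. If moreover $H_1(\Delta,\Z)$ is torsion-free, it is an isomorphism.
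\item[iii)] Suppose that $\X$ is projective and that all labels are finite. Then $H^1(\Delta,l)=0$ if and only if every Zariski-locally trivial bundle of projective spaces over $\X$ is semi-factorial.
\end{itemize}
\end{theorem}

\begin{proof}
i) Let $L\in\Pic(\X_K)$. The local ring of $\X$ at the generic point of $X_v$ is a discrete valuation ring; choose a basis $b_v$ of $L$ over its fraction field. Let $e$ be an edge from $v$ to $w$, and $x$ a point of the corresponding stratum. By Lemma \ref{toric}, $L$ has a basis $s$ over $\O_{\X,x}[1/t]$, and
$$\alpha_{L,b}(e)=\ord_w(s/b_w)-\ord_v(s/b_v)\ \in\ \Z/l(e)\Z$$
does not depend on $s$. It does not depend on $x$ either, since $s$ is also a basis at the generic point of the stratum. Computing at a point of a triple stratum shows that $\alpha_{L,b}$ is a cocycle. Changing $b$ adds an arbitrary coboundary. So we have a homomorphism $\Pic(\X_K)\ra H^1(\Delta,l)$. It vanishes on line bundles that extend to $\X$, as we see by taking local generators for $s$ and the $b_v$.

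Conversely, suppose that $\alpha_{L,b}=0$. By Lemma \ref{toric}, at each $x\in\X_k$ we can choose a basis $s_x$ with $\ord_v(s_x/b_v)=0$ for all $X_v\ni x$. It is a basis over the generic fibre of some neighbourhood of $x$ meeting no other component. By the same lemma, the ratios $s_x/s_y$ are units on the overlaps of these neighbourhoods. The neighbourhoods cover $\X$ by properness, so $L$ extends.

Before proving ii) and iii), we fix some notation. For $D=\sum n_vX_v$, let $\O(D)\subset\O_\X[1/t]$ be the subsheaf defined by $\ord_v\ge-n_v$ for all $v$. It is quasi-coherent and contained in some $t^{-N}\O_\X$, hence coherent. For $x\in\X_k$, let $U_x\subset\X$ be the complement of the strata not containing $x$. These form a finite open cover of $\X$. Given a cocycle $\alpha$, choose integers $\phi_x(v)$, for $X_v\ni x$, such that $d\phi_x=\alpha$ on the edges whose strata contain $x$. Put $D_x=\sum\phi_x(v)X_v$ on $U_x$.

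ii) Let $\alpha$ be an integral cocycle. For $z\in U_x\cap U_y\cap X_v$, the integer $c_{xy}(z)=\phi_x(v)-\phi_y(v)$ does not depend on the component $X_v$ through $z$. So $c_{xy}$ is a locally constant function on $U_x\cap U_y\cap\X_k$. Multiplication by $t^{c_{xy}}$ identifies the $t$-adic completions of $\O(D_x)$ and $\O(D_y)$ there, and these identifications satisfy the cocycle condition.

By the existence theorem \cite[III, 5.1.4]{EGA}, the glued formal sheaf comes from a coherent sheaf $\mathcal F$ on $\X$. It is isomorphic to $\O(D_x)$ over $\widehat\O_{\X,x}$, for every $x\in\X_k$. Hence $L=\mathcal F_K$ is a line bundle, and $\mathcal F$ has a generator $b_v$ at the generic point of $X_v$. By Lemma \ref{toric}, we may compute $\alpha_{L,b}$ with any basis over $\widehat\O_{\X,x}[1/t]$. The basis $s=1$ has $\ord_v(s/b_v)=\phi_x(v)$, so $\alpha_{L,b}=\alpha$. The second assertion follows from Lemma \ref{complex} i).

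iii) Such a bundle is semistable and has the same labelled complex, so one implication follows from i). For the other, let $\alpha\in Z^1(\Delta,l)$. By Lemma \ref{toric}, $D_y-D_x$ is Cartier on $U_x\cap U_y$. The line bundles $\O(D_y-D_x)$, with their multiplication maps, define a $\mathbb G_m$-gerbe on $\X$. Its class is torsion, because $ND_x$ is Cartier when $N$ is a common multiple of the labels.

By Gabber's theorem, on a scheme with an ample line bundle every $\mathbb G_m$-gerbe with torsion class carries a twisted vector bundle of positive rank \cite[Theorem 4.2.1]{CTS}. So there are vector bundles $\mathcal E_x$ of positive rank on the $U_x$, with isomorphisms $\mathcal E_x\cong\mathcal E_y(D_y-D_x)$ satisfying the cocycle condition. The schemes $\mathbb P(\mathcal E_x)$ glue to a bundle $\X'\ra\X$. The sheaves $\O_{\mathbb P(\mathcal E_x)}(1)\otimes\O(D_x)$ glue to a coherent sheaf on $\X'$. As in ii), its generic fibre is a line bundle with cocycle $\alpha$. So if $\X'$ is semi-factorial, $\alpha$ is a coboundary.
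\end{proof}

\begin{example}\label{godeaux}
We construct a semi-factorial $\X$ with $H^1(\Delta,l)\ne0$ over $\mathbb C[[t]]$. Let $\mathcal Z\subset\mathbb P^4_{\mathbb C[[s]]}$ be the quintic
$$z_0z_1z_2z_3z_4=s\,(z_0^5+\dots+z_4^5).$$
Its generic fibre is smooth. Let $\Pi=\Z/5\Z$ permute the coordinates cyclically. At any point of the special fibre, closed or not, the vanishing coordinates form a non-empty proper subset, so the point has five distinct translates. Hence $\mathcal Z\ra\mathcal Z/\Pi$ is a $\Pi$-torsor which splits over every point of the special fibre.

By semistable reduction \cite{KKMS}, after a finite base change $\mathcal Z/\Pi$ is dominated by a regular projective semistable model of its generic fibre. Extract a fifth root $t$ of the uniformizer, and let $\X$ be the resulting scheme over $R=\mathbb C[[t]]$. All its labels are $5$, so $H^1(\Delta,l)=H^1(\Delta,\F_5)$. The pullback of the torsor to $\X$ is connected, hence has connected special fibre. It splits over the generic point of each stratum, and so over each stratum by normality. Its dual complex is thus a connected $\Pi$-covering of $\Delta$. Therefore $H^1(\Delta,l)\neq0$.

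By the Grothendieck--Lefschetz theorem, $\Pic(\mathcal Z_K)$ is generated by $\O(1)$. So a line bundle on $\X_K=\mathcal Z_K/\Pi$ is given by some $\O(m)$, with its natural linearization twisted by a character of $\Pi$. These data extend to $\mathcal Z_R$, descend to $\mathcal Z_R/\Pi$, and pull back to $\X$. Hence $\X$ is semi-factorial. By Theorem \ref{higher} iii), some bundle of projective spaces over $\X$ is not semi-factorial, although it has the same labelled complex.
\end{example}

\section{Application to N\'eron lft-models}\label{sneron}

A \emph{N\'eron lft-model} is a smooth separated $S$-scheme with the N\'eron mapping property; it need not be quasi-compact. We use the following criterion.

\begin{proposition}[{\cite[10.1/2--3]{BLR}, \cite[Proposition 2.4]{Ov}}]\label{crit}
A smooth separated $S$-group scheme $\mathcal N$ is a N\'eron lft-model of its generic fibre if and only if $\mathcal N(R')\ra\mathcal N(K')$ is surjective for every strictly henselian $R'$ of index one over $R$, with fraction field $K'$.
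\end{proposition}

\begin{theorem}\label{neron}
Let $\X\ra S$ be a curve with $H^0(\X_k,\O)=k$ and $\X(R^{sh})\ne\emptyset$. Then $\mathcal N=\Pic_{\X/S}/\cll(e)$ is a smooth separated group scheme. It is a N\'eron lft-model of $\Pic_{\X_K/K}$ if and only if $\X$ is $H^1$-rational and coprime.
\end{theorem}

\begin{proof}
By the first hypothesis, the direct image of $\O_\X$ is $\O_S$, compatibly with base change. So $\Pic_{\X/S}$ is a smooth, locally separated algebraic space \cite[8.3/1, 8.4/2]{BLR}. The unit section of the flat closed subgroup $\cll(e)$ is a schematically dense immersion, hence an open immersion. Thus $\cll(e)$ is \'etale over $S$. It follows that $\mathcal N$ is smooth and separated, and that $\Pic_{\X/S}\ra\mathcal N$ is \'etale and surjective. By \cite[Th\'eor\`eme 4.B]{An}, $\mathcal N$ is a scheme.

Let $R'$ be as in Proposition \ref{crit}. Since $\X_{R'}$ has a section, $\Pic_{\X/S}(R')=\Pic(\X_{R'})$ and $\mathcal N(K')=\Pic(\X_{K'})$ \cite[8.1/4]{BLR}. Since $R'$ is strictly henselian, $\Pic_{\X/S}(R')\ra\mathcal N(R')$ is surjective. So the cokernel of $\mathcal N(R')\ra\mathcal N(K')$ is $Q(\X_{R'})$. We conclude by Proposition \ref{crit} and Theorem \ref{main} ii).
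\end{proof}

Both hypotheses of the theorem hold whenever $\X_k$ is geometrically reduced and geometrically connected.

\end{document}
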